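\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BoQ}{\mathbf Q}
\newcommand{\BoC}{\mathbf C}
\newcommand{\BoR}{\mathbf R}
\newcommand{\BoN}{\mathbf N}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\FM}{\mathfrak M}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fr}{\mathfrak r}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\HO}{\mathrm H}
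\newcommand{\HG}{\mathrm H^{\mathrm{BM}}_G}
\newcommand{\Hs}{\mathsf H}
\newcommand{\BG}{\mathrm B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of tautological generation]{A short proof of the tautological generation of preprojective BPS cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi_Q$ be the preprojective algebra of a finite quiver. By a theorem of Davison and Hennecart, in every nonzero dimension vector and for every King stability parameter, the affinized BPS cohomology of $\Pi_Q$ consists of the tautological multiples of the reduced virtual fundamental class. We give a short proof. The two sides of the theorem are the classes in the critical cohomology of the tripled quiver that are supported where the added loops have a single eigenvalue, respectively where they are scalar. We show that they agree by removing one nilpotent orbit at a time. Each step comes down to the vanishing of the Euler class of a trivial representation. No auxiliary quiver variety, coproduct, purity theorem or dimension count is needed, and Kirwan surjectivity for quiver varieties is obtained as a consequence.
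\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
McGerty and Nevins showed that tautological Chern classes generate the cohomology ring of a smooth Nakajima quiver variety \cite{MN}. When strictly semistable modules are present, a good substitute for this ring is the BPS cohomology \cite{DM,DavBPS}, a subspace of the Borel--Moore homology of the stack of modules over the preprojective algebra. Davison and Hennecart \cite{DH} extended the theorem of McGerty--Nevins to this subspace, in parallel with a result for symplectic surfaces \cite{DHKSV}.

We know of two earlier proofs. In \cite{DH}, legs are added to the quiver in order to reach a smooth quiver variety. A Weyl group action on its cohomology is built from a simultaneous resolution. The theorem then follows by comparing dimensions, using \cite{MN} and two cohomological interpretations of Kac polynomials.

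Independently, Schiffmann and Vasserot proved the theorem at zero stability \cite[Theorem~3.1]{SV}. They pass, by a second dimensional reduction, to the stack of quiver representations with an endomorphism. There they restate the theorem as a PBW statement for Hall products of tautological classes \cite[(3.2)]{SV}, which they approach through the cohomological Hall algebra (CoHA) of nilpotent endomorphisms. Their work is the closest to ours, and we describe the overlap in \S\ref{subsec:strategy}.

The purpose of this paper is to give a direct proof. Its main step takes place in a single dimension vector and uses only linear algebra and the formal properties of Borel--Moore homology.

\subsection{Main results}
Let $Q=(Q_0,Q_1)$ be any finite quiver. For $\dd\in\BoN^{Q_0}$ and $\theta\in\BoR^{Q_0}$ with $\theta\cdot\dd=0$, let $\FM^\theta_{\Pi_Q,\dd}$ be the stack of $\theta$-semistable $\dd$-dimensional $\Pi_Q$-modules. Put
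\[
 G=\prod_{i\in Q_0}\GL_{d_i},\qquad R_\dd=\HO^*(\BG G,\BoQ),\qquad \CA^\theta_\dd=\HO^{\mathrm{BM}}_*(\FM^\theta_{\Pi_Q,\dd},\BoQ).
\]
The tautological ring $R_\dd$ acts on $\CA^\theta_\dd$ by cap product. The reduced virtual class $v^\theta_\dd=[\FM^\theta_{\Pi_Q,\dd}]^{\rd}$ and the affinized BPS cohomology $\widehat\Fg^\theta_{\Pi_Q,\dd}\subseteq\CA^\theta_\dd$ are defined in \S\ref{sec:recall}. We drop $\theta$ from the notation when it is zero.

\begin{theorem}[{\cite[Theorem~1.1]{DH}}]\label{thm:main}
For every finite quiver $Q$, every $\dd\neq0$ and every $\theta$ with $\theta\cdot\dd=0$,
\[
 R_\dd\cap[\FM^\theta_{\Pi_Q,\dd}]^{\rd}=\widehat\Fg^\theta_{\Pi_Q,\dd}.
\]
\end{theorem}

Our proof does not use \cite{MN}. It therefore also reproves Kirwan surjectivity with rational coefficients, in the following form (compare \cite[Corollary~1.3]{DH}).

\begin{corollary}\label{cor:smooth}
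If there are no strictly $\theta$-semistable $\Pi_Q$-modules of dimension $\dd$, then the ring homomorphism $R_\dd\to\HO^*(\FM^\theta_{\Pi_Q,\dd},\BoQ)$ is surjective.
\end{corollary}

\subsection{Strategy of the proof}\label{subsec:strategy}
As in \cite{DH}, a lemma of Toda reduces the theorem to $\theta=0$. The space $\CA_\dd$ is the critical cohomology of the tripled quiver, which has an added loop at each vertex. For a closed $G$-stable set $S$ of traceless matrices, let $\CA_\dd(S)\subseteq\CA_\dd$ be the space of classes supported where the traceless part of the loops lies in $S$. Writing $\CN$ for the nilpotent cone, we prove
\begin{equation}\label{eq:chain}
 R_\dd\cap v_\dd=\CA_\dd(\{0\})=\CA_\dd(\CN)=\widehat\Fg_{\Pi_Q,\dd}.
\end{equation}
The two outer equalities are known. They come from \cite{DHKSV}, and are stated for quivers in \cite[Propositions~2.4 and~2.9]{SV}; the link between virtual classes and vanishing cycles goes back to \cite{Kinjo}. We include short proofs of both.

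The content of the theorem is the middle equality. Given a nonzero nilpotent element $e$, consider the representations in which the arrows of the doubled quiver preserve the flag $(\ker e^k)_k$ and the added loops lower it. They form a vector space, and every class over the orbit of $e$ comes from this vector space (Lemma~\ref{lem:onto}). Now allow the loops to act by a scalar on each step of the flag. The potential still vanishes identically, because commutators are traceless. The new directions form a trivial representation, whose Euler class is zero, so these classes contribute nothing to $\CA_\dd$ (Lemma~\ref{lem:zero}).

Stratifying by Jordan type is a familiar device \cite{Hua,Sch}, and it is used in \cite{SV}. Lemma~\ref{lem:onto} is a form of the fact that the loop-nilpotent CoHA is generated by classes supported where the loops vanish, for which see Jindal--Negu\c t \cite{JN}. The deformation by scalars is the one that defines the sheets of $\gl_n$ \cite{BK}. What shortens the proof is to combine these ideas on the tripled quiver itself. The spaces in the main step are then smooth, so no virtual pullback or second dimensional reduction of CoHAs is needed. The vanishing in Lemma~\ref{lem:zero} takes the place of any statement about generators of the full CoHA.

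\subsection{Contents of the paper}
Section~\ref{sec:recall} contains the definitions and the results that we quote: dimensional reduction, cohomological integrality, the support lemma and Toda's lemma. All four are also used in \cite{DH}. Section~\ref{sec:supports} proves the outer equalities of \eqref{eq:chain}, and Section~\ref{sec:orbits} the middle one. Section~\ref{sec:proof} concludes. The further results of \cite{DH}, on sign isotypic components and on deformed preprojective algebras, are neither used nor reproved here.

\section{Preprojective stacks and BPS cohomology}\label{sec:recall}

\subsection{Borel--Moore homology}
Coefficients are rational and sheaf functors are derived. Since we only compare subspaces, we usually suppress degree shifts.

For a locally closed $G$-stable semialgebraic subset $Z$ of a complex $G$-variety, $\HG(Z)$ denotes its total equivariant Borel--Moore homology. It is computed, like all equivariant constructions below, on finite-dimensional approximations of the Borel construction. It has $R_\dd$-linear proper pushforwards and open restrictions, which commute with one another. For $Z'\subseteq Z$ closed, there is a long exact sequence
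\begin{equation}\label{eq:les}
 \cdots\to\HG(Z')\to\HG(Z)\to\HG(Z\setminus Z')\to\cdots.
\end{equation}
If $Z$ is closed in a smooth $G$-variety $M$, then $\HG(Z)=\HO^*_G(M,M\setminus Z)$. We write $\DD_Z$ for the dualizing complex of $Z$, extended by zero to $M$.

\subsection{The moment map and the reduced virtual class}
Fix $\dd\ne0$. Let $V$ be the vector space of representations $x=(x_a,x_{a^*})_{a\in Q_1}$ of the doubled quiver on $\BoC^\dd=\bigoplus_i\BoC^{d_i}$. We view the components of $x$, and the elements of $\gl_\dd=\operatorname{Lie}G$, as endomorphisms of $\BoC^\dd$. Let $\Fs\subset\gl_\dd$ be the kernel of the trace. Then $\gl_\dd=\Fs\oplus\BoC\,\id$, and the trace form is nondegenerate on $\Fs$. The moment map is
\[
 \mu\colon V\to\Fs,\qquad \mu(x)=\sum_{a\in Q_1}[x_a,x_{a^*}],
\]
and $\FM_{\Pi_Q,\dd}=[\mu^{-1}(0)/G]$. The open substack $\FM^\theta_{\Pi_Q,\dd}$ consists of the modules all of whose submodules $U$ satisfy $\theta\cdot\dim U\le0$. Only the signs of $\theta\cdot\ee$ for $0\le\ee\le\dd$ matter, so we may assume that $\theta$ is rational.

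The class $v_\dd$ is the equivariant refined Gysin pullback of $[V]$ along $\{0\}\hookrightarrow\Fs$. If $\tau\in\HO^*_G(\Fs,\Fs\setminus\{0\})$ is the Thom class, then by \cite[\S19.2]{Ful}
\begin{equation}\label{eq:v}
 v_\dd=\mu^*\tau\in\HO^*_G(V,V\setminus\mu^{-1}(0))=\CA_\dd.
\end{equation}
Its restriction to the semistable locus is $v_\dd^\theta$.

\subsection{The tripled quiver}
The representation space of the tripled quiver is $X=V\times\gl_\dd$, and the trace of the canonical cubic potential is
\[
 f(x,\omega)=\tr(\omega\,\mu(x)).
\]
If $\omega=\eta+z\,\id$ with $\eta\in\Fs$, then $f$ does not depend on $z$. We use the vanishing cycle functor in the form
\begin{equation}\label{eq:phi}
 \varphi_f\mathcal F=(R\Gamma_{\{\re f\ge0\}}\mathcal F)|_{f^{-1}(0)},
\end{equation}
extended by zero to $X$; see \cite[\S8.6 and Exercise~VIII.13]{KaS}. It is perverse exact.

As $f$ vanishes on $Z=\mu^{-1}(0)\times\gl_\dd$, applying $\varphi_f$ to $\DD_Z\to\DD_X$ gives a morphism $\DD_Z\to\varphi_f\DD_X$. The dimensional reduction theorem \cite[Theorem~A.1]{DavCrit}, in its Verdier dual form, says that this morphism induces an isomorphism
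\begin{equation}\label{eq:DR}
 \CA_\dd\cong\HG(Z)\xrightarrow{\ \sim\ }\HO^*_G(X,\varphi_f\DD_X).
\end{equation}
A critical point $(x,\omega)$ of $f$ lies in the semistable locus $X^\theta$ exactly when $x$ is semistable, and the same morphism identifies $\CA_\dd^\theta$ with $\HO^*_G(X^\theta,\varphi_f\DD_X)$; see \cite[\S3.2]{DavBPS}.

\subsection{Affinized BPS cohomology}
Let $\JH\colon[X^\theta/G]\to\CM^\theta_\dd$ be the map to the GIT quotient, and set
\[
 \CK^\theta_\dd=\JH_*\varphi_f\BoQ[\dim X-\dim G],\qquad \CB^\theta_\dd={}^p\tau^{\le1}\CK^\theta_\dd.
\]
Thus $\HO^*(\CM^\theta_\dd,\CK^\theta_\dd)=\CA^\theta_\dd$, and $\CB^\theta_\dd[1]$ is the BPS sheaf. The \emph{BPS cohomology} $\Fg^\theta_{\Pi_Q,\dd}$ is the image of $\HO^*(\CM^\theta_\dd,\CB^\theta_\dd)$ in $\CA^\theta_\dd$. Its \emph{affinization} is
\[
 \widehat\Fg^\theta_{\Pi_Q,\dd}=\sum_{k\ge0}u^k\cap\Fg^\theta_{\Pi_Q,\dd},\qquad u=c_1(\det\BoC^\dd)\in R_\dd.
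\]

\begin{theorem}[Cohomological integrality, {\cite[Theorems~A and~C]{DM}}]\label{thm:int}
There is a decomposition
\[
 \CK^\theta_\dd\cong(\CB^\theta_\dd\otimes\BoQ[u])\oplus\CK',
\]
in which $\CB_\dd^\theta\otimes u^k$ is embedded by the truncation morphism followed by the action of $u^k$. The complex $\CK'$ is a direct sum, finite in each perverse degree, of shifts of direct summands of the complexes
\[
 \oplus_*(\CB^\theta_{\dd_1}\boxtimes\cdots\boxtimes\CB^\theta_{\dd_n}),\qquad n\ge2,\quad \dd_1+\dots+\dd_n=\dd,\quad \dd_l\ne0,\quad\theta\cdot\dd_l=0.
\]
Here $\oplus\colon\prod_l\CM^\theta_{\dd_l}\to\CM^\theta_\dd$ is the direct sum map.
\end{theorem}

This is the relative PBW isomorphism, with $\CK'$ the sum of the symmetric powers of order at least two. In \cite{DM} it is stated on perverse cohomology objects. That suffices, since the PBW map is a morphism of constructible complexes. The genericity hypothesis of \cite{DM} holds for all $\theta$ because the tripled quiver is symmetric.

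\begin{theorem}[Support lemma, {\cite[Lemma~4.1]{DavInt}}]\label{thm:supp}
The complex $\CB_\dd$ is supported on the closed subset $D\subseteq\CM_\dd$ where the endomorphism $\omega$ of $\BoC^\dd$ has a single eigenvalue.
\end{theorem}

\begin{theorem}[Toda, {\cite[Lemma~4.10]{Toda}}; see also {\cite[Proposition~10.1]{DHSM}}]\label{thm:Toda}
Restriction to the semistable locus identifies $\CB_\dd$ with the direct image of $\CB^\theta_\dd$ under $\CM^\theta_\dd\to\CM_\dd$. In particular, the open restriction $\CA_\dd\to\CA^\theta_\dd$ maps $\Fg_{\Pi_Q,\dd}$ isomorphically onto $\Fg^\theta_{\Pi_Q,\dd}$.
\end{theorem}

\section{Critical cohomology with supports}\label{sec:supports}

In this section and the next, $\theta=0$. For a closed $G$-stable subvariety $S\subseteq\Fs$, define $\CA_\dd(S)$ to be the image of the map forgetting supports
\[
 \HO^*_{G,\,V\times(S+\BoC\,\id)}(X,\varphi_f\DD_X)\longrightarrow\HO^*_G(X,\varphi_f\DD_X)\cong\CA_\dd.
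\]
We denote the nilpotent cone by $\CN\subseteq\Fs$.

\subsection{Half-spaces}
The following observation underlies dimensional reduction; compare \cite[\S4.8]{KoS}.

\begin{lemma}\label{lem:half}
Let $p\colon A\to B$ be an equivariant affine bundle of complex $G$-varieties. Let $g$ be an invariant regular function on $A$ that is affine-linear on the fibres, and let $A_0\subseteq A$ be the union of the fibres on which $g$ is constant. If $g$ vanishes on $A_0$, then the pushforward $\HG(A_0)\to\HG(\{\re g\ge0\})$ is an isomorphism.
\end{lemma}
\begin{proof}
The set $A_0$ is closed. Every nonempty fibre of $p$ on $\{\re g\ge0\}\setminus A_0$ is a closed real half-space, which has no compactly supported cohomology. So $p_!\BoQ=0$ for this restriction of $p$, and likewise on each Borel approximation. Hence $\{\re g\ge0\}\setminus A_0$ has no equivariant Borel--Moore homology, and \eqref{eq:les} gives the result.
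\end{proof}

For a locally closed $G$-stable subvariety $S\subseteq\Fs$, put
\[
 X^+(S)=\{(x,\eta)\in V\times S:\re f(x,\eta)\ge0\},\qquad \Hs(S)=\HG(X^+(S)).
\]
Lemma~\ref{lem:half}, applied to $V\times\Fs\to V$, gives an $R_\dd$-linear isomorphism
\[
 j\colon\CA_\dd\cong\HG(\mu^{-1}(0)\times\Fs)\xrightarrow{\ \sim\ }\Hs(\Fs).
\]

\begin{lemma}\label{lem:model}
For $S$ closed, $j(\CA_\dd(S))$ is the image of the pushforward $\Hs(S)\to\Hs(\Fs)$.
\end{lemma}
\begin{proof}
Nothing depends on the coordinate $z$, so we may replace $X$ by $V\times\Fs$. By \eqref{eq:phi}, the complex $\varphi_f\DD_X$ is the restriction of $\DD_{X^+(\Fs)}$ to $f^{-1}(0)$. This gives a morphism $\rho\colon\DD_{X^+(\Fs)}\to\varphi_f\DD_X$, and \eqref{eq:DR} is the composite of $j$ with the map induced by $\rho$.

Let $q\colon V\times\Fs\to\Fs$ be the projection. Since $f$ is homogeneous in $x$, the source and target of $\rho$ are conic for the scaling action of $\BoR_{>0}$ on $V$. On conic complexes, $q_*$ agrees with restriction to $\{0\}\times\Fs$ \cite[Proposition~3.7.5]{KaS}. This subspace lies in $f^{-1}(0)$, so $q_*\rho$ is an isomorphism. Taking equivariant cohomology with supports in $S$ and in $\Fs$ identifies $\Hs(S)\to\Hs(\Fs)$ with the map that defines $\CA_\dd(S)$.
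\end{proof}

\subsection{Scalar support}
\begin{proposition}\label{prop:scalar}
We have $\CA_\dd(\{0\})=R_\dd\cap v_\dd$.
\end{proposition}
\begin{proof}
Let $C=\{(\xi,\eta)\in\Fs\times\Fs:\re\tr(\xi\eta)\ge0\}$. Pulling back $\tau$ along the two projections gives
\[
 \tau_1,\tau_2\in\HO^*_G(\Fs\times\Fs,(\Fs\times\Fs)\setminus C)=\HG(C).
\]
These are the classes of $\{0\}\times\Fs$ and $\Fs\times\{0\}$. By Lemma~\ref{lem:half} for the two projections, each of them freely generates the $R_\dd$-module $\HG(C)$. Hence $\tau_2=c\,\tau_1$ with $c\in\BoQ^\times$.

The preimage of $C$ under $\mu\times\id\colon V\times\Fs\to\Fs\times\Fs$ is $X^+(\Fs)$. The pullback of $\tau_1$ is $j(v_\dd)$ by \eqref{eq:v}, and that of $\tau_2$ is $[V\times\{0\}]$. So $[V\times\{0\}]=c\,j(v_\dd)$ in $\Hs(\Fs)$. Finally, $X^+(\{0\})=V\times\{0\}$ is a vector space, so its fundamental class generates $\Hs(\{0\})$ over $R_\dd$. Now apply Lemma~\ref{lem:model}.
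\end{proof}

\subsection{Nilpotent support}
\begin{proposition}\label{prop:nilp}
We have $\CA_\dd(\CN)=\widehat\Fg_{\Pi_Q,\dd}$.
\end{proposition}
\begin{proof}
The preimage of $D$ in $X$ is $V\times(\CN+\BoC\,\id)$. Thus $\CA_\dd(\CN)$ is the image of
\[
 \HO^*_D(\CM_\dd,\CK_\dd)\to\HO^*(\CM_\dd,\CK_\dd).
\]
Decompose $\CK_\dd$ as in Theorem~\ref{thm:int}. On the summand $\CB_\dd\otimes\BoQ[u]$ this map is an isomorphism by Theorem~\ref{thm:supp}, and its image is $\widehat\Fg_{\Pi_Q,\dd}$. It remains to show that the map vanishes on $\oplus_*\mathcal F$, where $\mathcal F=\CB_{\dd_1}\boxtimes\dots\boxtimes\CB_{\dd_n}$ and $n\ge2$.

The mean eigenvalue $z_l$ of $\omega$ splits off a factor $\BoC$ from $\CM_{\dd_l}$. As $f$ is independent of $z_l$, both $\CK_{\dd_l}$ and its perverse truncation $\CB_{\dd_l}$ are pulled back from the other factor. Taking $t=z_1-z_2$ as a coordinate in place of $z_1$, we can write $\prod_l\CM_{\dd_l}=M\times\BoC_t$, with $\mathcal F$ pulled back from $M$. Restriction to $\{t=1\}$ is therefore an isomorphism on the cohomology of $\mathcal F$. But $\oplus^{-1}(D)\subseteq\{t=0\}$, so a class supported on $\oplus^{-1}(D)$ restricts to zero on $\{t=1\}$. Such a class is thus zero.
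\end{proof}

\section{Nilpotent orbits and kernel flags}\label{sec:orbits}

\subsection{The kernel flag}
Let $\CO\subseteq\CN$ be the $G$-orbit of a nonzero nilpotent element $e$. The $Q_0$-graded subspaces $F_k=\ker e^k$ form a flag
\[
 0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=\BoC^\dd,\qquad m\ge2.
\]
Write $\gr_k=F_k/F_{k-1}$, and let $P\subseteq G$ be the parabolic subgroup stabilising the flag. Consider the $P$-modules
\begin{align*}
 V_F&=\{x\in V:\text{every component of $x$ preserves every }F_k\},\\
 \Fn&=\{\eta\in\Fs:\eta F_k\subseteq F_{k-1}\text{ for }1\le k\le m\},\\
 \Fr&=\{\eta\in\Fs:\eta\text{ preserves the flag and acts on each $\gr_k$ by a scalar }t_k(\eta)\}.
\end{align*}
For $x\in V_F$, the endomorphism of $\gr_k$ induced by $\mu(x)$ is a sum of commutators. Hence
\begin{equation}\label{eq:vanish}
 f(x,\eta)=\sum_{k=1}^m t_k(\eta)\tr\bigl(\mu(x)|_{\gr_k}\bigr)=0\qquad\text{for }(x,\eta)\in V_F\times\Fr.
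\end{equation}

Any $\eta\in\Fn$ satisfies $F_k\subseteq\ker\eta^k$. By the Jordan normal form, $\eta\in\CO$ if and only if all these inclusions are equalities. So $\Fn\cap\CO$ is open in $\Fn$. It contains $e$, and therefore $\Fn\subseteq\overline\CO$. Moreover, the action map
\begin{equation}\label{eq:orbit}
 G\times^P(\Fn\cap\CO)\longrightarrow\CO
\end{equation}
is an isomorphism, since the flag is recovered from $\eta$ as its flag of kernels.

Define smooth $G$-varieties
\[
 Y=G\times^P(V_F\times\Fn)\ \subset\ Y'=G\times^P(V_F\times\Fr).
\]
They are closed in $G/P\times V\times\Fs$, so they are proper over $V\times\Fs$. By \eqref{eq:vanish}, we obtain a proper map $Y'\to X^+(\Fs)$, which restricts to a proper map $\pi\colon Y\to X^+(\overline\CO)$.

\subsection{Vanishing and surjectivity}
\begin{lemma}\label{lem:zero}
The composite $\HG(Y)\xrightarrow{\pi_*}\Hs(\overline\CO)\to\Hs(\Fs)$ is zero.
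\end{lemma}
\begin{proof}
It factors through the pushforward $\HG(Y)\to\HG(Y')$. Poincar\'e duality identifies both groups with $\HO^*(\BG P)$, and this pushforward with multiplication by the Euler class of the $P$-module $\Fr/\Fn$. The functions $t_k$ are $P$-invariant, and they identify $\Fr/\Fn$ with the hyperplane $\sum_kt_k\dim\gr_k=0$ in $\BoC^m$. So $\Fr/\Fn$ is a trivial module of dimension $m-1>0$, and its Euler class is zero.
\end{proof}

\begin{lemma}\label{lem:onto}
The composite $\HG(Y)\xrightarrow{\pi_*}\Hs(\overline\CO)\to\Hs(\CO)$ is surjective.
\end{lemma}
\begin{proof}
Let $L\subseteq Y$ be the open subset lying over $\CO$. By \eqref{eq:orbit}, $\pi$ identifies $L$ with the equivariant vector subbundle of $V\times\CO\to\CO$ whose fibre at $e$ is $V_F$. The composite in the statement equals
\[
 \HG(Y)\xrightarrow{\ \text{restriction}\ }\HG(L)\xrightarrow{\ \text{pushforward}\ }\Hs(\CO).
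\]

\smallskip
\noindent\emph{The restriction is surjective.}
By Poincar\'e duality it is the ring homomorphism $\HO^*(\BG P)\to\HO^*(\BG G_e)$, where $G_e\subseteq P$ is the centraliser of $e$. At each vertex $i$, the element $e$ induces injections that define exact sequences of $G_e$-modules
\[
 0\to\gr_{k+1,i}\xrightarrow{\ e\ }\gr_{k,i}\to M_{k,i}\to0\qquad(1\le k\le m,\ \gr_{m+1}=0).
\]
Here $M_{k,i}$ is the multiplicity space of the Jordan blocks of size $k$ at $i$. By the usual description of the centraliser of a nilpotent matrix, $G_e\to\prod_{k,i}\GL(M_{k,i})$ is surjective with unipotent kernel. So the Chern classes of the $M_{k,i}$ generate $\HO^*(\BG G_e)$. They come from $\BG P$, because $c(M_{k,i})=c(\gr_{k,i})/c(\gr_{k+1,i})$ and each $\gr_{k,i}$ is a $P$-module.

\smallskip
\noindent\emph{The pushforward is an isomorphism.}
We apply Lemma~\ref{lem:half} to $f$ and the affine bundle $V\times\CO\to(V\times\CO)/L$. By equivariance, the hypotheses can be checked over $e$. For $x\in V$ and $y\in V_F$ we have $f(y,e)=0$ by \eqref{eq:vanish}, so
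\[
 f(x+y,e)=f(x,e)+\sum_{a\in Q_1}\bigl(\tr([e,x_a]\,y_{a^*})-\tr([e,x_{a^*}]\,y_a)\bigr).
\]
Thus $f(-,e)$ is affine-linear on each coset $x+V_F$, and it is zero on $V_F$.

Suppose that it is constant on $x+V_F$. Under the trace pairing, the annihilator of the flag-preserving maps consists of the flag-lowering maps. Hence $[e,x_b]F_k\subseteq F_{k-1}$ for every arrow $b$ of the doubled quiver. It follows by induction on $k$ that $x_bF_k\subseteq F_k$. Indeed, if $x_bF_{k-1}\subseteq F_{k-1}$ and $w\in F_k$, then
\[
 e\,x_bw=x_b\,ew+[e,x_b]w\in F_{k-1},
\]
so $x_bw\in e^{-1}(F_{k-1})=F_k$. Therefore $x\in V_F$. This shows that Lemma~\ref{lem:half} applies with $A_0=L$.
\end{proof}

\subsection{Removing the nonzero orbits}
\begin{proposition}\label{prop:middle}
We have $\CA_\dd(\{0\})=\CA_\dd(\CN)$.
\end{proposition}
\begin{proof}
List the nilpotent orbits as $\CO_0=\{0\},\CO_1,\dots,\CO_N$, in order of nondecreasing dimension. Each $S_l=\CO_0\cup\dots\cup\CO_l$ is closed. By Lemma~\ref{lem:model}, it suffices to show that $\Hs(S_l)$ and $\Hs(S_{l-1})$ have the same image in $\Hs(\Fs)$ for $l\ge1$.

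Let $\alpha\in\Hs(S_l)$. Since $\overline{\CO_l}\subseteq S_l$, Lemmas~\ref{lem:zero} and~\ref{lem:onto} give a class $\beta\in\Hs(S_l)$ that maps to zero in $\Hs(\Fs)$ and has the same restriction to $\Hs(\CO_l)$ as $\alpha$. By \eqref{eq:les}, $\alpha-\beta$ comes from $\Hs(S_{l-1})$. Its image in $\Hs(\Fs)$ is that of $\alpha$.
\end{proof}

\section{Proof of tautological generation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:scalar}, \ref{prop:middle} and~\ref{prop:nilp} are the three equalities of \eqref{eq:chain}. This proves the theorem for $\theta=0$.

For general $\theta$, the open restriction $\CA_\dd\to\CA^\theta_\dd$ is $R_\dd$-linear and sends $v_\dd$ to $v^\theta_\dd$. So it maps $R_\dd\cap v_\dd$ onto $R_\dd\cap v^\theta_\dd$. Since $u\in R_\dd$, Theorem~\ref{thm:Toda} shows that it also maps $\widehat\Fg_{\Pi_Q,\dd}$ onto $\widehat\Fg^\theta_{\Pi_Q,\dd}$. The equality for $\theta$ is therefore the image of the equality at zero stability.
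\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
We follow the deduction in \cite{DH}. A stable module has only scalar endomorphisms, so $\mu\colon V\to\Fs$ is a submersion at the corresponding points. Hence $\FM^\theta_{\Pi_Q,\dd}$ is smooth and $v^\theta_\dd$ is its fundamental class.

In a decomposition $\dd=\dd_1+\dots+\dd_n$ as in Theorem~\ref{thm:int}, some $\FM^\theta_{\Pi_Q,\dd_l}$ is empty, since otherwise a direct sum would be strictly semistable. The cohomology of $\CB^\theta_{\dd_l}$ is then zero, being a summand of $\CA^\theta_{\dd_l}$. So $\CK'$ has no cohomology, and $\CA^\theta_\dd=\widehat\Fg^\theta_{\Pi_Q,\dd}=R_\dd\cap v^\theta_\dd$. The corollary follows by Poincar\'e duality.
\end{proof}

\end{document}
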